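# Sharp bounds for Leeb's canonisation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L^{(k)}(n)$ be the least $N$ such that every linear order on the $k$-subsets of $[N]$ is canonical on some $n$-set. For every fixed $k\ge2$ we prove that $L^{(k)}(n)=t_k\big(\Theta(n^{\lceil k/4\rceil})\big)$, where $t_k$ is the $k$-fold exponential.

## 1. Introduction

We identify finite sets of integers with increasing tuples, and write $V^{(k)}$ for the family of $k$-subsets of $V$. A linear order $\prec$ on $V^{(k)}$ is *canonical* if there are signs $\varepsilon_1,\dots,\varepsilon_k$ and a permutation $\sigma$ such that $\prec$ compares tuples lexicographically by $(\varepsilon_{\sigma(1)}x_{\sigma(1)},\dots,\varepsilon_{\sigma(k)}x_{\sigma(k)})$. Leeb proved that, for large $N$, every linear order on $[N]^{(k)}$ is canonical on some $n$-set. The least such $N$ is $L^{(k)}(n)$. See [6, 7] for applications and [5] for the partite analogue.

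Put $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. To my knowledge, the best previous bounds are those of Reiher, Rödl, Sales, Sames and Schacht [1]:
$$t_k(c_kn)\le L^{(k)}(n)\le t_k(n^{C_k})\qquad(k\ge2).$$
Their proof gives $O(n^{2k^2})$ at the top of the tower. As reported in [1], the case $k=2$ was obtained independently by Conlon, Fox and Sudakov. We determine the top of the tower up to a constant factor.

**Theorem 1.** *For every $k\ge2$ there are $c_k,C_k>0$ such that, for all sufficiently large $n$,*
$$t_k\big(c_kn^{\lceil k/4\rceil}\big)\le L^{(k)}(n)\le t_k\big(C_kn^{\lceil k/4\rceil}\big).$$

The upper bound is new for every $k\ge2$, and the lower bound is new for every $k\ge5$. In particular, $L^{(2)}(n)=2^{2^{\Theta(n)}}$.

We quote two results.

* **(Q1)** (Erdős [2].) For $n\ge3$, the pairs of a set of size $2^{\lfloor n/2\rfloor}$ have a 2-colouring with no monochromatic $n$-set.
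* **(Q2)** ([1, Theorem 1.3 and the display following it].) For large $n$, we have $L^{(2)}(n)\ge t_2(cn)$ with an absolute $c>0$, and $L^{(k)}(4n+k)>2^{L^{(k-1)}(n)-1}$ for $k\ge3$.

The definition of "canonical" in [1] agrees with ours on sets of size at least $2k+1$ [1, Lemma 3.8].

The upper bound starts, as in [1], with the method of Erdős and Rado [3]. Lemmas 2 and 3 below are variants of Lemmas 3.7 and 3.3 of [1]. After $k-1$ exponentiations, what remains is a colouring of pairs and $\binom k2$ monotone colourings of triples. We show that at most $\lfloor(k-1)/2\rfloor$ of the latter matter, and that $2s+1$ such colourings can be handled at cost $2^{O(n^{s+1})}$.

For $k\equiv1\pmod4$, the lower bound builds an order realising $(k-1)/2$ such colourings. It uses the stepping-up framework of [4, 1]. A related phenomenon, with high powers of $n$ in the exponent, was found for semi-linear hypergraphs by Jin and Tomon [8].

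Throughout, $s=\lfloor(k-1)/4\rfloor$, so $s+1=\lceil k/4\rceil$. Implied constants depend only on fixed parameters. Juxtaposition such as $PyZ$ denotes the union of sets $P<\{y\}<Z$.

## 2. Boxes

Let $I\subseteq[k]$. A $(k+|I|)$-set splits uniquely into blocks $A_1<\dots<A_k$, with $|A_i|=2$ for $i\in I$ and $|A_i|=1$ otherwise. Its *$I$-box* is $A_1\times\dots\times A_k$.

An $\{i\}$-box is called an *$i$-edge*. We write it as $X,X'$, where $X$ has the smaller $i$-th entry. Its *sign* $\varepsilon_i$ is $+$ if $X\prec X'$, and $-$ otherwise.

In an $ij$-box, $j$ *dominates* if the two $\prec$-first members have the same $j$-th entry. In that case the two $j$-edges have the same sign, and $i$ does not dominate. For $i<j$, put $d_{ij}=1$ if $j$ dominates and $d_{ij}=0$ otherwise. Thus $\varepsilon_i$ is a function of $(k+1)$-sets and $d_{ij}$ is a function of $(k+2)$-sets. In a canonical order the signs are constant, and so is the dominating coordinate of the $ij$-boxes.

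A box is *coherent* if parallel edges have equal signs. Its least and greatest members are then opposite corners. In a coherent $ij$-box exactly one coordinate dominates. It is the direction of the later neighbour of the least corner, and also of the earlier neighbour of the greatest corner. This gives:

**(T)** In a coherent three-dimensional box, domination on the three faces through the least corner is transitive. The same holds at the greatest corner. Every face contains one of these two corners.

**Lemma 2.** *Suppose $|H|\ge k+3$ and all $\varepsilon_i$ and $d_{ij}$ are constant on $H$. Then the set $H'$ consisting of every $k$-th element of $H$ is canonically ordered.*

*Proof.* By (T), domination orders the coordinates linearly. Identify $H$ with an interval of integers. Take distinct $X,X'\in H'^{(k)}$, and let $i$ be the most dominant coordinate in which they differ, say with $\varepsilon_ix_i<\varepsilon_ix_i'$. We must show that $X\prec X'$.

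Pass from $X$ to $X'$ by first lowering entries from left to right, and then raising entries from right to left. This gives increasing tuples $X=X_0,\dots,X_r=X'$ with $r\le k$, in which each differing coordinate changes once. Suppose coordinate $i$ changes between $X_u$ and $X_{u+1}$. Add $\varepsilon_it$ to the $i$-th entry of $X_t$ for $t\le u$, and subtract $\varepsilon_i(r-t)$ from it for $t>u$.

The gaps in $H'$ have length $k$. Hence every step now lies in an $i$-edge, or in an $ij$-box in which $i$ dominates, and it moves coordinate $i$ strictly in direction $\varepsilon_i$. So every step is $\prec$-increasing. ∎

## 3. The upper bound

### 3.1 Three lemmas

A function $V^{(a)}\to\{0,1\}$ is *increasing* or *decreasing* if it is weakly so in its last argument, and *monotone* in either case.

**Lemma 3.** *For every $q$ there is $C$ with the following property. Let $M\ge2$ and $|V|\ge2^{M^C}$. Take at most $q$ colourings $f:V^{(a)}\to\Gamma_f$, each with its own arity $2\le a\le q$ and with $|\Gamma_f|\le q$. Then on some $M$-set each of them has the form $f(x_1,\dots,x_a)=f'(x_1,\dots,x_{a-1})$. Moreover, whenever $f$ is given as monotone in a specified direction, $f'$ is monotone in the opposite direction.*

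*Proof.* Replacing $g$ by $1-g$ where necessary, assume that the monotone colourings $g$ are increasing. We choose elements one at a time and keep a reservoir $S$ above them. For a monotone $g$ of arity $a$ and a set $P$ of $a-2$ chosen elements, call $(g,P)$ *settled* if $g(Pyz)=0$ for all $y<z$ in $S$.

In each round, split $S$ into halves $S_1<S_2$ and let $z_0=\min S_2$. Suppose first that every $y\in S_1$ has an unsettled pair with $g(Pyz_0)=0$. Take the most popular pair and replace $S$ by the corresponding elements $y$. This settles the pair.

Otherwise, choose $y\in S_1$ with $g(Pyz_0)=1$ for all unsettled pairs. Then $g(Pyz)=1$ for these pairs and all $z\in S_2$. Replace $S$ by a largest subset of $S_2$ on which all values $f(Bz)$, with $B$ a set of chosen elements, are independent of $z$. These values define $f'$.

We have $g'(Py)=0$ exactly when $(g,P)$ was settled before $y$ was chosen, so $g'$ is decreasing. There are $M^{O(1)}$ rounds, and each shrinks $S$ by a factor at most $2^{M^{O(1)}}$. ∎

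**Lemma 4.** *Fix $q\ge1$ and $s\ge0$, and put $r=2s+1$. Let $\chi:V^{(2)}\to[q]$, and let $g_{c,a}:V^{(3)}\to\{0,1\}$ be monotone for $c\in[q]$ and $a\in[r]$. If $|V|\ge2^{Cn^{s+1}}$ for a suitable $C=C(q,s)$, then there are $c$ and an $n$-set on which $\chi\equiv c$ and each $g_{c,a}$ is constant.*

*Proof.* We may assume that all $g_{c,a}$ are increasing. We maintain sets
$$A_s<\dots<A_0<S<B_0<\dots<B_s,$$
starting with $S=V$ and the others empty. Write $A=\bigcup A_t$. Each element of an $A_t$ or a $B_t$ carries a label $(c,I)$ with $I\subseteq[r]$, subject to two invariants.

* Let $x\in A_t$ have label $(c,I)$. Then $|I|=s+1+t$, and $\chi(xy)=c$ for all $y>x$ in $A\cup S$. For $x<y<z$ in $A\cup S$, we have $g_{c,a}(xyz)=0$ for $a\in I$. If moreover $y\in A$, then $g_{c,a}(xyz)=1$ for $a\notin I$.
* Let $y\in B_t$ have label $(c,I)$, and let $x<y$ lie in $S\cup B_t$. Then $\chi(xy)=c$. For $z>y$ in $B_t$, we have $g_{c,a}(xyz)=0$ if and only if $a\in I$.

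We stop when some $A_t$ or $B_t$ has $q2^rn$ elements. Then $n$ of its elements share a label, and they form the required set.

In each round, split $S$ into halves $S_1<S_2$, and put $z_0=\min S_2$ and $z_1=\max S_2$. Call $y\in S_1$ *bad* if $g_{c,a}(xyz_0)=0$ for some $x\in A$ with label $(c,I)$ and some $a\notin I$.

*Case 1: at least half of $S_1$ is bad.* One pair $(x,a)$ accounts for $\Omega(|S|/n)$ bad elements. Make these the new $S$. By monotonicity, $g_{c,a}(xyz)=0$ for all $y<z$ in it. We have $x\in A_t$ for some $t<s$. Add $a$ to the label of $x$, move $x$ to $A_{t+1}$, and empty $A_0,\dots,A_t$. Now $x=\max A$, so the invariants hold.

*Case 2: otherwise.* Consider pairs $xy$ with $x\in S_1$ not bad and $y\in S_2\setminus\{z_1\}$. Classify them by $c=\chi(xy)$ and $J=\{a:g_{c,a}(xyz_1)=0\}$, and take the largest class.

If $|J|\ge s+1$, choose $x$ with $\Omega(|S|)$ partners in this class, and make those partners the new $S$. Add $x$ to $A_0$ with label $(c,I)$, where $I\subseteq J$ has size $s+1$. The invariants hold by monotonicity and because $x$ is not bad.

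If $|J|\le s$, choose $y$ with $\Omega(|S|)$ partners $x$. For each partner consider the functions $z\mapsto g_{c,a}(xyz)$. Those with $a\notin J$ equal $1$ on every $B_t$. Each of the other at most $s$ functions is nonconstant on at most one $B_t$. So all of them are constant on some $B_t$. Keep as the new $S$ a constant fraction of the partners, all with the same $t$ and the same constant values. Add $y$ to $B_t$ with the corresponding label (any $I$ will do if $B_t$ was empty), and empty $B_0,\dots,B_{t-1}$.

Each round lexicographically increases one of $(|A_s|,\dots,|A_0|)$ and $(|B_s|,\dots,|B_0|)$, and leaves the other unchanged. Hence there are $O(n^{s+1})$ rounds. Case 1 increases $(|A_s|,\dots,|A_1|)$, so it occurs $O(n^s)$ times. In total $S$ shrinks by a factor at most $2^{O(n^{s+1})}\,O(n)^{O(n^s)}=2^{O(n^{s+1})}$. ∎

**Lemma 5.** *Let $F$ be a forest on $[k]$ whose edges join vertices of equal parity. Suppose it has no two edges $ij$ and $lh$ with $i<l<j<h$ and $l\not\equiv j\pmod 2$. Then $F$ has at most $\lfloor(k-1)/2\rfloor$ edges.*

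*Proof.* Let $O$ be the set of odd vertices, and let $e$ be the number of edges inside $O$. For even $l$, let $f_l\in\mathbb R^O$ be the indicator of $\{x<l\}$. These vectors are linearly independent. Since $F$ is a forest, so are the vectors $f_h-f_l$ for the edges $lh$ on even vertices. Each such difference vanishes at $1$ and is constant on every component of $F[O]$. The space of vectors with these two properties has dimension $|O|-e-1$. So $F$ has at most $|O|-1=\lfloor(k-1)/2\rfloor$ edges. ∎

### 3.2 Stages

Fix a linear order on $[N]^{(k)}$. The *pattern* of a set is the order induced on its $k$-subsets, up to the increasing relabelling of the set. We construct
$$[N]=V_{k+2}^+\supseteq V_{k+2}\supseteq V_{k+1}^+\supseteq\dots\supseteq V_3^+\supseteq V_3 .$$
Here $V_m$ is $V_m^+$ without its $k+4$ largest elements, which we call *spare*.

At *stage $m$*, the pattern of a $(k+2)$-subset of $V_m^+$ depends only on its first $m$ elements, and the pattern of a $(k+1)$-subset depends only on its first $m-1$ elements. We therefore regard $d_{ij}$ as a function on $V_m^{(m)}$ and $\varepsilon_i$ as a function on $V_m^{(m-1)}$.

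We also carry two kinds of auxiliary functions, boundedly many of each.

* *Flags* are colourings of $V_m^{(m-1)}$ with boundedly many colours. The pattern of $(k+1)$-sets is a flag. Further flags are added in Claims 6 and 7.
* *Envelopes* are monotone functions on $V_m^{(m)}$, defined below.

To pass from stage $m\ge4$ to stage $m-1$, apply Lemma 3 in $V_m$ to the pattern of $(k+2)$-sets, the flags and the envelopes. The resulting set is $V_{m-1}^+$, and the reduced functions keep their names.

Fix $i<j$ and a sign $\eta$. Call $B\in V_m^{(m)}$ *$\eta$-signed* if, in an $ij$-box in $V_m^+$ whose underlying set begins with $B$, both $j$-edges have sign $\eta$. This does not depend on the choice of box.

At stage $j+1$, define the envelope $g_{ij}^\eta$ as follows: $g_{ij}^\eta(Ab)=1$ if and only if there is $b_1\ge b$ in $V_{j+1}$ such that $Ab_1$ is $\eta$-signed and $d_{ij}(Ab_1)=1$. This function is decreasing.

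It also agrees with $d_{ij}$ on $\eta$-signed sets $Ab$. To see this, take $\eta=+$ (the other case is symmetric), and suppose $b_1>b$ is a witness. Let $P,P'$ arise from $A$ by deleting its $(i+1)$-st and its $i$-th element respectively. Take spare elements $b'Z$ with $|Z|=k-j$. Then $PbZ\prec Pb_1Z$ and $P'bZ\prec P'b_1Z$, and both right-hand sides precede both $Pb'Z$ and $P'b'Z$. Hence $d_{ij}(Ab)=1$.

Lemma 3 now gives:

**(E)** At every stage $m\le j+1$, we have $g_{ij}^\eta=d_{ij}$ on $\eta$-signed sets. The function $g_{ij}^\eta$ is decreasing if $j+1-m$ is even, and increasing if it is odd.

### 3.3 Consequences of transitivity

At stage $m$, a subset of $V_m$ is *$c$-homogeneous* if the tuple of all flags takes the value $c$ on each of its $(m-1)$-subsets.

**Claim 6.** *Let $2\le l<j\le k$ with $j-l$ odd, and let $m=l+1$. We can add flags at stage $m$ so that the following holds for every $c$. The function $d_{lj}$ is constant on the family of all $c$-homogeneous $m$-sets. If its value there is $1$, then every $d_{ij}$ with $i<l$ is also constant on this family.*

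*Proof.* Call $\varepsilon_j(Q)$ the sign of an $l$-set $Q$. Two $l$-sets are *adjacent* if they differ in exactly one position. Write $Q\sim Q'$ if $Q=Q'$, or if they are adjacent at position $i$ and $d_{ij}(Q\cup Q')=1$. Related sets have the same sign. We first show:

(∗) If $Q_0\sim Q_1\sim Q_2\sim Q_3$ and $Q_0,Q_3$ are adjacent, then $Q_0\sim Q_3$.

Take spare elements $Yb_0b_1b_2b_3Z$ with $|Y|=j-l-1$ and $|Z|=k-j$. If the common sign is $+$, then
$$Q_0Yb_0Z\prec Q_1Yb_1Z\prec Q_2Yb_2Z\prec Q_3Yb_3Z.$$
In the same way $Q_3Yb_0Z\prec Q_0Yb_3Z$. Together with the signs of $Q_0$ and $Q_3$, this says that $j$ dominates. For sign $-$, reverse all inequalities. This proves (∗).

For an $l$-set $Py$, let $y^*$ be the largest element of $V_m$ such that $Py^*$ has the same sign as $Py$. Call $Py$ *terminal* if $Py\sim Py^*$, and add terminality as a flag.

Suppose that $y<y'$ and that $Py,Py'$ have the same sign. If both are terminal, then $Py\sim Py'$ by (∗). Conversely, suppose $Py\sim Py'$. By (E), $g_{lj}^\eta$ is increasing at this stage, so $Py\sim Py^*$. Then $Py'\sim Py^*$ by (∗). Thus, on homogeneous $m$-sets, $d_{lj}$ equals the terminality flag.

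Now fix $i<l$ and $\eta$. Every $l$-set $A$ is uniquely a union $P\cup P'$ of two $(l-1)$-sets adjacent at position $i$. Add a flag recording whether there is $y>A$ in $V_m$ such that $Py,P'y$ are terminal, have sign $\eta$, and satisfy $Py\sim P'y$.

If there is such a $y$, and $y'>A$ is any element for which $Py',P'y'$ are terminal of sign $\eta$, then $Py'\sim Py\sim P'y\sim P'y'$. So $Py'\sim P'y'$ by (∗). Hence this flag equals $d_{ij}$ on homogeneous $m$-sets whose $l$-subsets are terminal of sign $\eta$. ∎

**Claim 7.** *Let $i<j<l\le k$ with $j\ge3$, and let $m=\max(i+1,3)$. We can add a flag at stage $m$ so that, for every $c$, on the family of all $c$-homogeneous $m$-sets either $d_{ij}=d_{il}$ or $d_{jl}$ is constant.*

*Proof.* Give $Q\in V_m^{(m-1)}$ the flag $\{d_{jl}(Qx):x\in V_m,\ x>Q\}\subseteq\{0,1\}$. Suppose $d_{ij}(B)\ne d_{il}(B)$ for some $c$-homogeneous $m$-set $B$. Let $Q$ be $B$ without its $i$-th element, so that $\max Q=\max B$.

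Given $x>Q$ in $V_m$, extend $Bx$ by spare elements to a $(k+3)$-set, and consider its $ijl$-box. Since $m\le j$, the sign of each edge is determined by an $(m-1)$-subset of $B$. So the box is coherent. Its $ij$-faces and $il$-faces all begin with $B$, and one of its $jl$-faces begins with $Qx$. By (T), $d_{jl}(Qx)=d_{il}(B)$.

Thus the flag of $Q$ has at most one element. This flag is part of $c$, so $d_{jl}$ is constant on the $c$-homogeneous $m$-sets. ∎

We add all these flags at their respective stages.

**Claim 8.** *At stage $3$ there is $W\subseteq V_3$ with $|W|\ge|V_3|^{\Omega(1)}$ such that, for each even $j$ and each $\eta$, the function $d_{1j}$ is constant on the $\eta$-signed triples of $W$.*

*Proof.* We treat the pairs $(j,\eta)$ in turn. Let $M$ be the size of the current set, which we may assume is large.

For an element $y$, extend $y$ by spare elements to a $k$-set $T$. For $a<y$, the set $aT$ determines a $j$-edge. If this edge has sign $\eta$, let $I_a$ be the $\prec$-interval between its two members. The triple $aa'y$ is $\eta$-signed exactly when $I_a$ and $I_{a'}$ are both defined. In that case $d_{1j}(aa'y)=1$ exactly when they intersect.

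Suppose that, for some $y$, at least $\sqrt M$ of these intervals share a point. By (E), $g_{1j}^\eta$ is decreasing. So it equals $1$ on all triples of the corresponding elements $a$, and we keep these elements.

Otherwise, counting by left endpoints shows that each $y$ gives at most $M^{3/2}$ intersecting pairs. So at most $M^{5/2}$ $\eta$-signed triples have $d_{1j}=1$. Sample each element with probability $M^{-3/4}/2$, and delete one element from each such sampled triple. In expectation at least $M^{1/4}/4$ elements remain. ∎

### 3.4 Proof of the upper bound

Let $\chi$ be the colouring of $W^{(2)}$ by all flags of stage 3. A $c$-homogeneous subset of $W$ is also homogeneous at every earlier stage, with flag values determined by $c$.

Fix $c$. Let $\mathcal T_c$ consist of the initial triples of the $c$-homogeneous $(k+3)$-subsets of $W$. Let $G$ be the graph on $[k]$ whose edges are the pairs $ij$ for which $d_{ij}$ is nonconstant on $\mathcal T_c$. By Claims 6 and 8, every edge joins vertices of equal parity.

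Suppose that $ij,lh\in G$ with $i<l<j<h$ and $l\not\equiv j\pmod2$. By Claim 6, $d_{lj}=d_{jh}=0$ on all $c$-homogeneous $(k+2)$-sets. Applying (T) to the $ljh$-box of any $c$-homogeneous $(k+3)$-set, we get $d_{lh}=0$ on its $lh$-faces. Since $j\ge3$, these faces have the same initial triple as the whole set. Hence $d_{lh}=0$ on $\mathcal T_c$, a contradiction.

We now build a spanning forest $F_c$ of $G$. For each $i$, and each component of $G[\{i+1,\dots,k\}]$ containing a neighbour of $i$, take one edge from $i$ to that component. All vertices of such a component are at least $3$. By Claim 7, applied along its edges, the functions $d_{ij}$ for $j$ in the component coincide on $\mathcal T_c$.

So on $\mathcal T_c$, every $d_{ij}$ is either constant or equal to the function of an edge of $F_c$. By Lemma 5, $F_c$ has at most $\lfloor(k-1)/2\rfloor\le2s+1$ edges. By (E), the function of each edge $ij$ agrees on $\mathcal T_c$ with the monotone function $g_{ij}^\eta$, where $\eta$ is the value of $\varepsilon_j$ specified by $c$.

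Apply Lemma 4 to $\chi$ and these envelopes, padded with constant functions, with $kn+k+3$ in place of $n$. Delete the $k$ largest elements of the resulting set. All triples of what remains lie in one $\mathcal T_c$, so all $\varepsilon_i$ and $d_{ij}$ are constant on it. Lemma 2 gives a canonically ordered $n$-set.

This argument needs $|W|$, and hence $|V_3^+|$, to be of size $2^{O(n^{s+1})}$. We applied Lemma 3 exactly $k-1$ times, so $N=t_k(O(n^{s+1}))$ suffices. ∎

## 4. The lower bound

By (Q2), it suffices to treat $k=4s+1$ with $s\ge1$.

### 4.1 The top of the tower

Let $D=n^s$, $M=2^{\lfloor n/2\rfloor}$ and $U=\{0,\dots,M^D-1\}$. Write elements of $U$ in base $M$, numbering the positions $0,\dots,D-1$ from the most significant. Let $\Delta(x,y)$ be the first position in which $x$ and $y$ differ. Let $\gamma(x,y)\in\{0,1\}$ be the colour, in the colouring (Q1), of their two digits in that position.

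For $x<y<z$, put $\alpha=\Delta(x,y)$ and $\beta=\Delta(y,z)$, so that $\Delta(x,z)=\min(\alpha,\beta)$. Define
$$\rho(x,y,z)=\operatorname{sgn}(\alpha-\beta)\cdot\min\big\{j\ge0:\lfloor\alpha/n^j\rfloor=\lfloor\beta/n^j\rfloor\big\}\in\{-s,\dots,s\}.$$
Let $\mathcal C=\{-s,\dots,s-1\}$.

**Lemma 9.** *(a) A subset of $U$ on which $\gamma$ and $\rho$ are constant has at most $n+1$ elements.*

*(b) For $c\in\mathcal C$ and $x<y$ there is $f_c(x,y)\ge y$, depending only on $c$, $y$ and $\Delta(x,y)$, with the following property. For $z>y$, we have $\rho(x,y,z)\le c$ if and only if $z\le f_c(x,y)$, and in that case $f_c(x,z)=f_c(x,y)$.*

*Proof.* (a) If $\rho\equiv0$, all pairs first differ in the same position, and (Q1) applies. If $\rho\equiv\pm j\neq0$, the $\Delta$-values of consecutive pairs are strictly monotone, and any two of them occur as $\alpha,\beta$ for some triple. They therefore share $\lfloor\cdot/n^j\rfloor$ and have distinct $\lfloor\cdot/n^{j-1}\rfloor$. So there are at most $n$ of them.

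(b) We have $\rho\le c$ if and only if $\beta\ge\theta$, where
$$\theta=n^c\lfloor\alpha/n^c\rfloor\ \text{ if }c\ge0,\qquad\theta=n^{-c-1}\big(\lfloor\alpha/n^{-c-1}\rfloor+1\big)\ \text{ if }c<0.$$
Let $f_c(x,y)$ be the largest element agreeing with $y$ in all positions less than $\theta$. If $\beta\ge\theta$, then replacing $\alpha$ by $\min(\alpha,\beta)$ does not change $\theta$, which gives the last assertion. ∎

### 4.2 Types

Put $U_{k-1}=U$ and $U_l=\{0,\dots,2^{|U_{l+1}|}-1\}$ for $0\le l<k-1$. Then $|U_0|=t_k(\lfloor n/2\rfloor n^s)$.

For distinct $x,y\in U_l$, let $\delta_L(x,y)$ be the exponent of the most significant bit in which they differ. Let $\delta_R(x,y)=|U_{l+1}|-1-\delta_L(x,y)$. These are two ways of naming the same bit position by an element of $U_{l+1}$. For $x<y<z$,
$$\begin{gathered}\delta_L(x,y)\ne\delta_L(y,z),\qquad \delta_L(x,z)=\max\{\delta_L(x,y),\delta_L(y,z)\},\\ \delta_R(x,z)=\min\{\delta_R(x,y),\delta_R(y,z)\}.\end{gathered}\tag{1}$$

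Let $\tau=\tau_0\dots\tau_{a-1}$ be a word in the letters $L,R$, and let $Z\subseteq U_0$. Put $Z^0=Z$, and obtain $Z^{l+1}$ by applying $\delta_{\tau_l}$ to the consecutive pairs of $Z^l$. We say that $Z$ has *type* $\tau$ if $Z^1,\dots,Z^a$ are all strictly increasing.

In that case each entry of $Z^l$ *represents* an element of $Z$. Entries of $Z^0$ represent themselves. A value of $\delta_R$ represents the same element as its left argument, and a value of $\delta_L$ the same element as its right argument. So a step $R$ drops the last represented element, and a step $L$ drops the first. From (1) we get the following fact, which we use throughout:

> Every subset $Y\subseteq Z$ with $|Y|>a$ has type $\tau$. An element represented in $Y^l$ is represented there by the same number as in $Z^l$.

Reflecting every $U_l$ exchanges $L$ and $R$. It preserves $\Delta$, negates $\rho$, and takes canonical orders to canonical orders. "Mirror image" always refers to this symmetry.

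**Proposition 10.** *For every $\tau\in\{L,R\}^{k-2}$ there is a linear order on the $k$-sets of type $\tau$ in which no set of type $\tau$ and size $n+k+1$ is canonically ordered.*

*Deduction of the lower bound.* Colour each $X\in U_0^{(k)}$ by its longest type of length $a\le k-2$. If $a<k-2$, also record, for each three consecutive entries of $X^a$, which of the two consecutive $\delta_L$-values is larger. This record is a nonconstant sequence. The number of colours is $q=O(1)$.

Let $Z$ be monochromatic with $|Z|>k$. Looking at windows of $k$ consecutive elements shows that $Z$ has the type given by its colour. If $a<k-2$, comparing the first two windows shows that the record is constant, which is impossible. So $Z$ has a type of length $k-2$.

Order $U_0^{(k)}$ so that the colour classes are intervals, using Proposition 10 within the classes with $a=k-2$. Let $Z$ be canonically ordered, with most dominant coordinate $i$. The families $\{X\in Z^{(k)}:x_i=z\}$, for $z\in Z$, are disjoint intervals of $Z^{(k)}$. At most $q-1$ of them contain two colours. Grouping the other elements $z$ by the colour of their family (arbitrarily, if it is empty) gives a monochromatic subset of size at least $(|Z|-q+1)/q$. Hence $|Z|<q(n+k+2)$, and
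$$L^{(k)}\big(q(n+k+2)\big)>t_k\big(\lfloor n/2\rfloor n^s\big).\qquad∎$$

It remains to prove Proposition 10. We attach a key to each $k$-set and compare keys lexicographically. The sign $\varepsilon_k$ will reveal $\gamma$, and domination among the odd coordinates will reveal whether $\rho\le c$, for each $c\in\mathcal C$.

### 4.3 Probes

Since $k-2$ is odd, we may assume by reflection that $\tau$ has an even number $p-1$ of letters $L$, and an odd number of letters $R$. Then $p$ is odd and $1\le p\le k-2$.

For a $k$-set $X$ of type $\tau$, the pair $X^{k-2}$ represents coordinates $p$ and $p+1$. For either choice of $\tau_{k-2}=\omega\in\{L,R\}$, the tuple $X^{k-1}$ is a single number $y=y_\omega(X)$. The numbers $y_L(X)$ and $y_R(X)$ determine each other.

The coordinate represented by $y$ is the *centre*. It is $p$ for $\omega=R$ and $p+1$ for $\omega=L$. Given $\omega$, let $l(i)$ be the last level at which coordinate $i$ is represented. Then $\tau_{l(i)}=R$ for $i$ to the right of the centre, and $\tau_{l(i)}=L$ for $i$ to its left. For the centre itself, $l(i)=k-1$.

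A *right probe* of $X$ of *kind* $\omega$ is a sequence $q=(q_l)_{l(k)<l\le k-1}$, with $q_l\in U_l$, such that
$$q_l>\max X^l,\qquad q_{l+1}=\delta_{\tau_l}(\max X^l,q_l)\tag{2}$$
whenever the terms are defined. Its first term is its *start*. The start names, through $\delta_R$, a bit position of $\max X^{l(k)}$. Since $l(k)\le k-3$, the start determines $q_{k-2}$. By (1), it then determines the kind and the whole probe.

*Left probes* are the mirror images. They satisfy $q_l<\min X^l$ for $l(1)<l\le k-1$, and their start names, through $\delta_L$, a bit position of $\min X^{l(1)}$. If $p=1$, left probes are defined only for kind $L$ and have just one term.

On either side, a start is *earlier* if it names a more significant bit. The *time* of a probe is $(\omega,\Delta(y,q_{k-1}))$. We order times by
$$(R,0)<\dots<(R,D-1)<(L,D-1)<\dots<(L,0).$$

**Lemma 11.** *Among the probes of $X$ on one side, time is nondecreasing as the start becomes later.*

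*Proof.* In (2), $q_{l+1}$ is a monotone function of $q_l$, and the direction is reversed exactly at steps $R$. For left probes it is reversed exactly at steps $L$.

On the right, the start increases and an even number of reversals occur before level $k-2$. On the left, for $p\ge3$, the start decreases and an odd number occur. So $q_{k-2}$ is nondecreasing on both sides.

As $q_{k-2}$ increases, on either side of $X^{k-2}$, the kind is first $R$, with $q_{k-1}$ approaching $y_R$. It is then $L$, with $q_{k-1}$ moving away from $y_L$. For $p=1$, the single term of a left probe also moves away from $y_L$. ∎

For a right probe $q$ and $c\in\mathcal C$, we define numbers $h_l^c(q)\ge q_l$ by downward recursion. Put $h^c_{k-1}=f_c(y,q_{k-1})$. For $l<k-1$, let $h_l^c$ be the maximum of the dyadic interval consisting of $q_l$ and all $e\in U_l\setminus\{q_l\}$ with
$$\delta_L(q_l,e)\le h_{l+1}^c\ \text{ if }\tau_l=L,\qquad\delta_R(q_l,e)>h_{l+1}^c\ \text{ if }\tau_l=R.\tag{3}$$
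Thus $h_l^c$ depends only on the time of the probe and on $q_l,\dots,q_{k-1}$.

For left probes we use the mirror image of this definition, with $-c-1$ in place of $c$. So for a left probe and $z<q_{k-1}$, we have $z\ge h_{k-1}^c$ if and only if $\rho(z,q_{k-1},y)>c$.

**Lemma 12.** *Let $q,q'$ be right probes of the same kind, belonging to $k$-sets $X,X'$ with $X^l=X'^l$. If $q_l\le q'_l\le h_l^c(q)$, then $h_l^c(q')=h_l^c(q)$.*

*Proof.* We use downward induction on $l$. The case $l=k-1$ is Lemma 9(b).

If $\tau_l=L$, then (1) and (3) give $q_{l+1}\le q'_{l+1}\le h_{l+1}^c(q)$. If $\tau_l=R$, they give $q'_{l+1}=q_{l+1}$, because $h_{l+1}^c(q)\ge q_{l+1}$. In both cases $h_{l+1}^c(q')=h_{l+1}^c(q)$. The two dyadic intervals in (3) therefore have the same length. Both contain $q_l'$, so they coincide. ∎

### 4.4 The order

For a given kind $\omega$, call $i$ *active* if it is odd, $3\le i\le k-2$, and it is not the centre. We assign numbers $c_i$, depending on $\omega$, to the active coordinates.

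* For $\omega=L$, let $c_{p+2}<c_{p+4}<\dots<c_{k-2}<c_3<c_5<\dots<c_p$ enumerate $\mathcal C\setminus\{0\}$. Either of the two runs may be empty.
* For $\omega=R$, let the $c_i$ decrease with $i$. They enumerate $\mathcal C\setminus\{0\}$ if $p=1$, and $\mathcal C\setminus\{-1,0\}$ if $p\ge3$.

The counts match because there are $2s-1$ odd numbers in $[3,k-2]$.

The *label* of a probe is the list of the numbers $h^{c_i}_{l(i)+1}$ over all active $i$ on its side of the centre. Its *bit* is defined as follows.

* For a right probe, take the bit of $\max X^{l(k)}$ named by the start, and flip it if $\gamma(y,q_{k-1})=1$.
* For a left probe, take the bit of $\min X^{l(1)}$ named by the start, and flip it if the kind is $L$.

The *key* of $X$ is a word with a fixed set of slots. For each time $\lambda$, in increasing order, it has:

1. if $\lambda=(R,\alpha)$, a *central slot* containing digit $\alpha$ of $y_R(X)$;
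2. for each $v\in U_{l(k)+1}$, from earliest to latest, two *right slots* containing the label and then the bit of the right probe with start $v$ and time $\lambda$, or blanks if there is no such probe;
3. the corresponding *left slots* for left probes.

Order the possible entries of each slot linearly, with digits and bits in their natural order. Let $\prec$ compare keys lexicographically, breaking ties arbitrarily. The following criterion is immediate.

**(D)** Consider an $ij$-box, with $i,j$ in either order. If the keys along some $i$-edge differ before the first difference along either $j$-edge, then $i$ dominates. If both $j$-edges first differ in the same slot, by having opposite bits, and the keys along some $i$-edge agree up to and including that slot, then $j$ dominates.

### 4.5 Edges

An edge or box has type $\tau\omega$ if its underlying set does.

The central and left slots of $X$ are determined by $y_L(X)$ and the numbers $\min X^l$ for $l\le k-2$. These minima represent coordinates at most $p$. Likewise, the central and right slots are determined by $y_L(X)$ and the numbers $\max X^l$ for $l\le k-2$, which represent coordinates at least $p+1$. Hence:

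**(S)** Along an $i$-edge of type $\tau\omega$, with $i$ odd and not the centre, the keys can differ only in slots on the side of $i$.

**Lemma 13.** *Let $X,X'$ be a $k$-edge of type $\tau\omega$, and put $E=X\cup X'$. Then $(\max E^l)_{l>l(k)}$ is a right probe of both sets, and the keys first differ in its bit. Moreover, $X\prec X'$ if and only if $\gamma(E^{k-1})=0$.*

*If $1$ is not the centre, the same holds for a $1$-edge and the left probe $(\min E^l)_{l>l(1)}$, except that $X\prec X'$ if and only if $\omega=R$.*

*Proof.* For $l>l(k)$ we have $X^l=X'^l$ and $E^l=(X^l,\max E^l)$. So $X$ and $X'$ have the same right probes, with the same times, labels and flips, and the stated sequence is one of them. Its start names the most significant bit in which $\max X^{l(k)}<\max X'^{l(k)}$ differ. Now apply (S) and Lemma 11. The left side is symmetric. ∎

**Lemma 14.** *Let $X,X'$ be an $i$-edge of type $\tau\omega$, where $i<k$ is the centre or lies to its right. Suppose $(q_l)_{l(k)<l\le l(i)}$ satisfies (2) for one of $X,X'$, and $q_{l(i)}>\max X'^{l(i)}$. Then it satisfies (2) for both. The mirror statement also holds.*

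*Proof.* Put $a_l=\max X^l$ and $a'_l=\max X'^l$. These are equal for $l\le l(i+1)$. For $l(i+1)<l<l(i)$ we have $\tau_l=L$, $a_l<a_l'$ and $a'_{l+1}=\delta_L(a_l,a'_l)$.

Suppose that $q_{l+1}>a'_{l+1}$ for such an $l$. Then $q_l$ exceeds one of $a_l,a_l'$, and differs from it in a more significant bit than they differ from each other. So $q_l$ exceeds both, and $\delta_L(a_l,q_l)=\delta_L(a_l',q_l)$. Downward induction completes the proof. ∎

**Lemma 15.** *Let $X,X'$ be a $p$-edge of type $\tau R$, with $(X\cup X')^{k-1}=(y,y')$. Then the keys first differ in the central slot of time $(R,\Delta(y,y'))$, and $X\prec X'$.*

*Proof.* Here $y=y_R(X)$ and $y'=y_R(X')$. Take a probe of either set whose time is earlier than $(R,\Delta(y,y'))$. Its last term lies on the same side of $y$ and $y'$, and has the same values of $\Delta$ and $\gamma$ with both. By Lemma 14 it is a probe of both sets. It has the same time and label for both. It also has the same bit, because $p\ne k$, and left probes of kind $R$ exist only if $p\ne1$.

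So all earlier slots agree. In the stated central slot, $X$ has the smaller digit. ∎

### 4.6 Domination

**Lemma 16.** *Let $Y$ be a $(k+2)$-set of type $\tau\omega$, put $\rho=\rho(Y^{k-1})$, and let $i$ be active. Let $j=k$ if $i$ is to the right of the centre, and $j=1$ otherwise. In the $ij$-box of $Y$, coordinate $j$ dominates if the condition in the table holds, and $i$ dominates if it fails.*

| | $\omega=L$ | $\omega=R$ |
|---|---|---|
| $j=k$ | $\rho\le c_i$ | $\rho>c_i$ |
| $j=1$ | $\rho>c_i$ | $\rho\le c_i$ |

*Proof.* First let $j=k$. Let $X,X'$ be the $i$-edge with the smaller last entry. Lemma 13, applied to the two $k$-edges, gives right probes $q^*$ of $X$ and $q^{**}$ of $X'$. They have kind $\omega$ and the same start $v^*$. Both equal $\max Y^{l(i)}$ at level $l(i)$.

Put $r=l(i)+1$, $u=q^*_r$ and $u'=q^{**}_r$. Then
$$X^r=X'^r,\qquad Y^r=(X^r,u,u'),\qquad u=\delta_R\big(\max X^{l(i)},\max X'^{l(i)}\big).$$

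For $l\ge r$ we can write $Y^l=(X^l,q_l^*,z_l)$. By (3), the statement $z_l\le h_l^c(q^*)$ keeps its truth value across a step $L$ and reverses it across a step $R$. At level $k-1$ it says that $\rho\le c$. The number of steps $R$ from level $r$ onwards is the number of coordinates strictly between the centre and $i$. This is even for $\omega=L$ and odd for $\omega=R$. Hence
$$u'\le h_r^c(q^*)\iff\begin{cases}\rho\le c&\text{if }\omega=L,\\ \rho>c&\text{if }\omega=R.\end{cases}\tag{4}$$

*Suppose the condition fails.* Then $h_r^{c_i}(q^{**})\ge u'>h_r^{c_i}(q^*)$, so the two probes have different labels. The keys of $X$ and $X'$ differ in the earlier of the two label slots of these probes: if the times differ, one key has a blank there. By (D), $i$ dominates.

*Suppose the condition holds.* By (4) and the ordering of the numbers $c_t$,
$$u'\le h_r^{c_t}(q^*)\qquad\text{for all active }t\ge i.\tag{5}$$
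We claim that if a start $v\le v^*$ gives a right probe of one of $X,X'$, then it gives a probe of both, with the same time, label and bit. Given this claim, (S) and Lemma 11 show that the keys of $X$ and $X'$ agree up to and including the common bit slot of $q^*$ and $q^{**}$. Then $k$ dominates by (D).

To prove the claim, let $q$ be the given probe. Between levels $l(k)+1$ and $l(i)$ there are $k-i-1$ steps $R$, which is an odd number. As $v\le v^*$, it follows that
$$q_{l(i)}\ge\max Y^{l(i)}>\max X'^{l(i)}.$$
By Lemma 14, the terms of $q$ up to level $l(i)$ satisfy (2) for both sets. Let $e$ and $e'$ be the next terms, computed for $X$ and $X'$ respectively. By (1), $e=\min(u,e')$ and $e'\le u'$.

If $e=e'$, the two sequences continue identically and the claim holds. Otherwise $u=e<e'\le u'$. By monotonicity of the maps in (2), both continuations lie termwise between $q^*$ and $q^{**}$. So both are probes of kind $\omega$.

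For active $t\ge i$, Lemma 12 and (5) show that both probes have $h_r^{c_t}=h_r^{c_t}(q^*)$. Their terms agree at all levels less than $r$. By the recursion (3), their label entries for these $t$ agree.

It remains to compare their times, their flips, and their label entries for $t<i$. There are two cases.

* *$i-1$ is not the centre.* From level $l(i-1)+1$ onwards, $q^*$ and $q^{**}$ represent the same elements of $Y$, so they coincide. The two probes between them coincide there too. This determines all the remaining data.
* *$i-1$ is the centre.* Then $\omega=L$, $i=p+2$, and there is no active $t<i$ on the right. We have $Y^{k-1}=(y,Q,Q')$, where $Q,Q'$ are the last terms of $q^*,q^{**}$. Since $\rho\le c_{p+2}=-s<0$, we have $\Delta(y,Q)<\Delta(Q,Q')$. So $\Delta(y,\cdot)$ and $\gamma(y,\cdot)$ are constant on $[Q,Q']$, and the times and flips agree.

This proves the claim, and with it the lemma for $j=k$.

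For $j=1$ we take the mirror image of this argument. The parities are the same, and the ordering of the $c_t$ gives the mirror image of (5) for active $t\le i$. Only the case in which $i+1$ is the centre needs comment. There $\omega=L$ and $i=p$, and two points arise.

First, when $e=e'$ the given probe may have kind $R$. It is still the same probe for both sets, because $\delta_L$ determines $\delta_R$ and the two sets have the same $y_L$.

Second, in the final comparison we have $Y^{k-1}=(Q',Q,y)$ and $\rho>c_p\ge-1$. Thus $\Delta(Q',Q)\ge\Delta(Q,y)$, and $\Delta(\cdot,y)$ is constant on $[Q',Q]$. This suffices, because the flip of a left probe depends only on its kind. ∎

### 4.7 Proof of Proposition 10

Suppose that $Z$ has type $\tau$ and size $n+k+1$, and is canonically ordered. By (1), each $(k+1)$-subset of $Z$ has type $\tau\omega$ for exactly one $\omega$. By Lemmas 13 and 15, its sign $\varepsilon_1$ determines this $\omega$. So $Z$ itself has a type $\tau\omega$, and $Z^{k-1}\subseteq U$ has $n+2$ elements.

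Every pair or triple in $Z^{k-1}$ equals $Y^{k-1}$ for some $Y\subseteq Z$: take the elements it represents, together with the $k-1$ elements of $Z$ not represented in $Z^{k-1}$.

Since $\varepsilon_k$ is constant, Lemma 13 shows that $\gamma$ is constant on $Z^{k-1}$. By Lemma 16, the truth value of $\rho\le c_i$ is constant on $Z^{k-1}$ for every active $i$. We now treat the remaining elements of $\mathcal C$, using Lemmas 13 and 15 together with (D). Let $Y\in Z^{(k+2)}$, and let $\alpha,\beta$ be the $\Delta$-values of the two consecutive pairs of $Y^{k-1}$.

* *$\omega=L$ and $c=0$.* In the $1k$-box of $Y$, both $1$-edges first differ in a left slot of time $(L,\alpha)$. Both $k$-edges first differ in a right slot of time $(L,\beta)$. Right slots precede left slots of the same time. So $k$ dominates exactly when $\beta\ge\alpha$, that is, when $\rho\le0$.
* *$\omega=R$ and $c=0$.* In the $pk$-box, the $p$-edges first differ in the central slot of time $(R,\alpha)$. The $k$-edges first differ in bit slots with a common start, at times $(R,\min(\alpha,\beta))$ and $(R,\beta)$. So $p$ dominates if $\alpha\le\beta$, and $k$ dominates otherwise. This detects whether $\rho\le0$.
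* *$\omega=R$, $p\ge3$ and $c=-1$.* In the $1p$-box, the $p$-edges first differ in the central slot of time $(R,\beta)$. The $1$-edges first differ in bit slots with a common start, at times $(R,\alpha)$ and $(R,\min(\alpha,\beta))$. So $p$ dominates if $\beta\le\alpha$, and $1$ dominates otherwise. This detects whether $\rho\le-1$.

Thus, for every $c\in\mathcal C$, the truth value of $\rho\le c$ is constant on $Z^{k-1}$. So both $\rho$ and $\gamma$ are constant on a set of size $n+2$, contradicting Lemma 9(a). This proves Proposition 10 and completes the proof of Theorem 1. ∎
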